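\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Splitting forcing is homogeneous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\rk}{rk}
\newcommand{\SP}{\mathbb{SP}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\res}{\mathbin{\restriction}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
We prove that splitting forcing is homogeneous and that every splitting real in its extension is generic for it. This gives the optimal form of Schilhan's theorem that the weak Sacks property fails below every condition, and it shows that the ground model reals always get strong measure zero. Conversely, the failure of the weak Sacks property characterizes splitting forcing within a natural class of tree forcings. In particular, fat splitting forcing is equivalent to splitting forcing.
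\end{abstract}

\maketitle

\section{Introduction}

This paper asks how far \emph{splitting forcing} depends on the condition below which one forces. By a \emph{tree} we mean a nonempty subset of $2^{<\omega}$ that is closed under initial segments and has no maximal elements. Its set of branches is $[T]$, and $T\res t$ consists of the nodes of $T$ comparable with $t$. The \emph{cone} below a condition $p$ of a forcing $\mathbb P$ is $\mathbb P\res p=\{q:q\le p\}$. ``Almost all'' means all but finitely many.

\begin{definition}
A tree \emph{covers} $n\in\omega$ if both $0$ and $1$ occur as the value at $n$ of one of its nodes. A tree $T$ is a \emph{splitting tree} if $T\res t$ covers almost all $n$, for each $t\in T$. Splitting forcing $\SP$ is the set of these trees under inclusion. The notation $S\le T$ always implies that $S$ is a condition.
\end{definition}

\begin{definition}
For infinite $d\subseteq\omega$ and $i\in2$, put
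$$N(d,i)=\{x\in2^\omega:\forall n\in d\ (x(n)\ne i)\},$$
and let $\I$ be the $\sigma$-ideal generated by these sets. A homeomorphism $\varphi\colon K\to L$ between closed subsets of $2^\omega$ is an \emph{$\I$-isomorphism} if $A\in\I\leftrightarrow\varphi''A\in\I$ for all $A\subseteq K$.
\end{definition}

A real is \emph{splitting over $V$} if it lies in no $N(d,i)$ with $d\in V$, and the $\SP$-generic real $x_{\operatorname{gen}}$ is an example. The sets outside $\I$ are known as \emph{$\omega$-splitting} families. They are tied to the forcing by a theorem of Spinas.

\begin{thm}[{\cite[Theorem 1.2]{Spinas2004}}]\label{thm:spinas}
Every analytic subset of $2^\omega$ that is not in $\I$ includes $[T]$ for some $T\in\SP$.
\end{thm}

We use two further known facts. The forcing $\SP$ is $\omega^\omega$-bounding \cite{Shelah1992}. It also reads names continuously: given a name $\dot y$ for a real, densely many $T$ force $\dot y=f(\dot x_{\operatorname{gen}})$ for some continuous $f$ on $[T]$ (see \cite{Spinas2007,Schilhan2022}).

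Splitting trees can look very different from one another. For $b\colon\omega\to\omega\setminus2$, cut $\omega$ into consecutive intervals $I_k$ of length $b(k)$, and let $T_b$ be the splitting tree whose branches have exactly one $1$ in each $I_k$. The cone below $T_b$ is a copy of Shelah's forcing $\mathcal Q(\mathcal A)$ with $|A_k|=b(k)$. Shelah designed it to add an element of $\prod_k b(k)$ that agrees infinitely often with every infinite partial function below $b$ from the ground model \cite[1.10--1.12]{Shelah1992}. Zapletal showed that \emph{some} condition of $\SP$ makes the ground model reals null \cite[Proposition 4.1.29]{Zapletal2008}. Answering a question of Laguzzi, Mildenberger and Stuber-Rousselle \cite{LMSR}, Schilhan proved that the weak Sacks property fails below \emph{every} condition \cite[Theorem 2.8]{Schilhan2021}. His proof passes to subtrees whose branches are mutually Cohen generic.

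We show that ``some condition'' and ``every condition'' amount to the same thing, whatever the property. Our main result, Theorem~\ref{thm:main}, says that
\begin{center}
\emph{any two splitting trees have $\I$-isomorphic splitting subtrees.}
\end{center}
It follows that the Boolean completion of $\SP$ is homogeneous. The same argument shows that every splitting real in an $\SP$-extension is itself $\SP$-generic (Theorem~\ref{thm:generic}). The proof is combinatorial and does not use mutual genericity.

In Section~\ref{sec:sacks} we deduce the optimal form of Schilhan's theorem. Every condition adds Shelah's reals for all $b$ at once. Hence slaloms of width $g(n)$ are evaded by a real with only $g(n)+1$ possible values at $n$, and the ground model reals get strong measure zero.

Section~\ref{sec:hitting} contains a converse. We consider a class of forcings that includes Sacks forcing, $\SP$, and the fat splitting forcing $\mathbb{FSP}$ of \cite{LMSR}. Up to equivalence, $\SP$ is the only member for which the weak Sacks property fails below every condition. The authors of \cite{LMSR} left open whether fat splitting is strictly stronger than splitting, and we find that the two forcings are equivalent.

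Finally, Section~\ref{sec:universal} shows that the main theorem is sharp. Both trees have to be shrunk, since no single splitting tree has a copy inside all the others.

\section{Homogeneity}\label{sec:hom}

We start by passing between trees and the ideal.

\begin{lemma}\label{lem:basic}
A nonempty closed set $K\subseteq2^\omega$ has the form $[T]$ with $T\in\SP$ if and only if no nonempty relatively open subset of $K$ is in $\I$. Hence, for $S\in\SP$, an $\I$-isomorphism with domain $[S]$ has range $[S']$ for some $S'\in\SP$, and it induces an isomorphism between $\SP\res S$ and $\SP\res S'$.
\end{lemma}

\begin{proof}
If $T\in\SP$, each $N(d,i)$ is nowhere dense in $[T]$, and the Baire category theorem applies. If $T\res t$ fails to cover infinitely many numbers, then $[T\res t]$ is included in some $N(d,i)$.
\end{proof}

Our subtrees will be generated by a nonempty set of ``good'' nodes. The result is a splitting tree provided that each good node has, for almost all $n$ and both $i$, a good extension with value $i$ at $n$. To find such extensions we use widely spaced levels, as in Shelah's fusion argument \cite[1.13]{Shelah1992}.

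\begin{definition}
Let $T\in\SP$ and let $a\subseteq\omega$ be infinite. A \emph{grid for $T$ in $a$} is a sequence $1=l_0\le m_0<l_1\le m_1<\cdots$, with all $m_p\in a$, such that for all $p$ and $t\in T$:
\begin{enumerate}[label=(\alph*)]
\item if $|t|\le l_p$, then $T\res t$ covers $m_p$;
\item if $|t|\le m_p+1$, then $T\res t$ covers every $n\ge l_{p+1}$.
\end{enumerate}
We write $J_p=[l_p,l_{p+1})$. Note that $l_p>p$.
\end{definition}

Grids exist because the levels of $T$ are finite.

\begin{lemma}\label{lem:steer}
Fix a grid for $T$, numbers $q<r$, and $t\in T$ of length $l_q$. For $q\le p<r$ let $k_p\in J_p$ and $\varepsilon_p\in2$. Assume that $\{p:k_p\ne m_p\}$ contains neither $q$ nor two consecutive numbers. Then $t$ has an extension $t'\in T$ of length $l_r$ with $t'(k_p)=\varepsilon_p$ for all these $p$.
\end{lemma}

\begin{proof}
For $p=q,\dots,r-1$ in turn, extend the current node to one of length $k_p+1$ with last value $\varepsilon_p$. If $k_p=m_p$, the current node has length at most $l_p$, and we use (a). Otherwise it has length $m_{p-1}+1$, and we use (b). At the end, extend arbitrarily to length $l_r$.
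\end{proof}

\begin{lemma}\label{lem:code}
Let $T\in\SP$ and let $a$ be infinite. There is a map $c\colon2^\omega\to2^\omega$, with $c(x)$ depending only on $x\res a$, such that:
\begin{enumerate}
\item for some $S\le T$, we have $c(x)=x$ for all $x\in[S]$;
\item for each $z\in2^\omega$, there is $S_z\le T$ with $c(x)=z$ for all $x\in[S_z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a grid for $T$ in $a$. Call $\{m_{3k},m_{3k+1},m_{3k+2}\}$ the $k$th triple, and let $c(x)(k)$ be the majority value of $x$ on it.

For (1), call $t\in T$ good if it has length $l_{3j}$ for some $j$ and, for each $k<j$, its majority value on the $k$th triple is $t(k)$. Nodes of length $l_0$ are good. By Lemma~\ref{lem:steer}, a good $t$ of length $l_{3j}$ has a good extension of length $l_{3j+3}$, obtained by putting $t(j)$ on the whole $j$th triple.

Let $t$ be good of length $l_{3j}$, and let $n\ge l_{3j+6}$ and $i\in2$. Take $k\ge j+1$ with $l_{3k+3}\le n<l_{3k+6}$, and extend $t$ to a good $u$ of length $l_{3k}$. Since $l_{3k}>k+1$, both $u(k)$ and $u(k+1)$ are defined. Apply Lemma~\ref{lem:steer} with $q=3k$ and $r=3k+6$. Ask for $u(k)$ on the $k$th triple and for $u(k+1)$ on the next one, except that in the interval $J_p$ containing $n$ we ask for the value $i$ at $n$ instead. At most one of the six grid points receives a wrong value, so the resulting node is good. Thus the good nodes generate the required $S$.

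For (2), use the values of $z$ in place of those of $t$ and $u$.
\end{proof}

In particular, $\SP$ has an antichain of size $\mathfrak c$ below every condition. For earlier constructions of large antichains, see \cite{HeinSpinas} and \cite[Section 2]{LMSR}.

For infinite $a$, let $\I_a\subseteq\I$ be the $\sigma$-ideal generated by the singletons and the sets $N(d,1)$ with $d\subseteq a$ infinite. The next lemma is the heart of the paper. We would like a $1$ at $m_p$ to imply the value $i_p$ at $n_p$, where $(n_p,i_p)$ runs through all pairs. These implications form chains that lead back to the bottom of the tree, and so they cannot all hold. We therefore suspend each implication on a small open set, chosen so that along every chain these sets run through the nodes of the tree.

\begin{lemma}\label{lem:main}
Let $T\in\SP$ and let $a$ be infinite. There is $S\le T$ such that $\I$ and $\I_a$ contain the same subsets of $[S]$.
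\end{lemma}

\begin{proof}
Fix a grid for $T$ in $a$. For $p\ge2$, write $p=2n_p+i_p$ with $i_p\in2$, and let $p^-$ be the index with $n_p\in J_{p^-}$. Since $p^-<l_{p^-}\le n_p\le p/2$, we have $p^-\le p-2$. Define
$$\rk(0)=\rk(1)=0,\qquad\rk(p)=\rk(p^-)+1.$$
Then $\rk(p)\le p$. The map $p\mapsto p^-$ is finite-to-one, so each rank is taken only finitely often, and $\rk(p)\to\infty$.

List $T$ without repetitions as $u_0,u_1,\dots$, in order of nondecreasing length, so that $|u_e|\le e$. Put $s_p=u_{\rk(p)}$. Then $|s_p|\le p$ and $|s_p|\to\infty$. For $p\ge2$ consider the requirement
\begin{equation}\tag{$*_p$}
x(m_p)=0\quad\text{or}\quad s_p\subseteq x\quad\text{or}\quad x(n_p)=i_p.
\end{equation}
It depends only on $x\res l_{p+1}$. Call $t\in T$ good if it has length $l_q$ for some $q\ge2$ and satisfies $(*_p)$ for $2\le p<q$. All nodes of length $l_2$ are good. Let $S$ be the tree generated by the good nodes. Every branch of $S$ satisfies all the requirements.

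We check that $S$ is a splitting tree. Let $t$ be good of length $l_q$, say $t=u_e$. Then $e\ge l_q>q$. For almost all $n$, the index $p_0$ with $n\in J_{p_0}$ has rank at least $e$. Fix such an $n$ and $i\in2$. Put $p_{j+1}=p_j^-$ until an index $p_k$ of rank $e$ is reached. Consecutive members of this chain differ by at least $2$, and $p_k\ge e>q$. So Lemma~\ref{lem:steer} gives an extension $t'\in T$ of $t$, of length $l_{p_0+1}$, with
\begin{itemize}
\item $t'(n)=i$, where $n\in J_{p_0}$;
\item $t'(n_{p_j})=i_{p_j}$ for $j<k$, where $n_{p_j}\in J_{p_{j+1}}$;
\item $t'(m_p)=0$ for all $p\in[q,p_0]\setminus\{p_0,\dots,p_k\}$.
\end{itemize}
The node $t'$ is good. Indeed, for $p<q$ it inherits $(*_p)$ from $t$. For the other $p$ outside the chain, the first alternative of $(*_p)$ holds. For $p=p_j$ with $j<k$, the third holds. For $p=p_k$, the second holds, since $s_{p_k}=u_e=t$. Hence $S\le T$.

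It remains to show that $[S]\cap N(d,i)\in\I_a$ for every infinite $d$ and $i\in2$. The set of $p\ge2$ with $n_p\in d$ and $i_p=i$ is infinite. By compactness, it has an infinite subset $P$ along which the nodes $s_p$ converge to some $z\in2^\omega$. Let $x\in[S]\cap N(d,i)$ with $x\ne z$. The third alternative of $(*_p)$ fails for all $p\in P$, and the second fails for almost all $p\in P$. So $x(m_p)=0$ for almost all $p\in P$. This shows that
$$[S]\cap N(d,i)\subseteq\{z\}\cup\bigcup_{j\in\omega}N(\{m_p:p\in P\setminus j\},1)\in\I_a.\qedhere$$
\end{proof}

Let $\pi_a\colon2^\omega\to2^\omega$ send $x$ to $x\circ e_a$, where $e_a$ is the increasing enumeration of $a$.

\begin{lemma}\label{lem:proj}
Let $T\in\SP$ and let $a$ be infinite. There is $S\le T$ such that $\pi_a$ maps $[S]$ $\I$-isomorphically onto its image.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:code}(1), we may assume that $\pi_a$ is injective on $[T]$. Take $S\le T$ from Lemma~\ref{lem:main}. By compactness, $\pi_a$ is a homeomorphism from $[S]$ onto a closed set. Let $A\subseteq[S]$. If $\pi_a''A\in\I$, then $A\in\I$, because $\pi_a^{-1}N(d,i)=N(e_a''d,i)$. If $A\in\I$, then $A\in\I_a$, and $\pi_a$ maps each generator of $\I_a$ to a set in $\I$.
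\end{proof}

Write $x\oplus y$ for the real that has $x$ on the set $E$ of even numbers and $y$ on the set $O$ of odd numbers. We can now prove the main theorem.

\begin{thm}\label{thm:main}
For all $T_0,T_1\in\SP$ there are $S_0\le T_0$ and $S_1\le T_1$ with an $\I$-isomorphism from $[S_0]$ onto $[S_1]$. In particular, $\SP\res S_0\cong\SP\res S_1$.
\end{thm}

\begin{proof}
The set $\{x\oplus y:x\in[T_0],\,y\in[T_1]\}$ is $[T]$ for a splitting tree $T$. Apply Lemma~\ref{lem:proj} to $T$ and $E$, and then to the resulting tree and $O$. We obtain $S\le T$ such that both $\pi_E$ and $\pi_O$ are $\I$-isomorphisms on $[S]$. By Lemma~\ref{lem:basic}, their images are $[S_0]$ and $[S_1]$ for some $S_0\le T_0$ and $S_1\le T_1$. The map $\pi_O\circ(\pi_E\res[S])^{-1}$ is as required.
\end{proof}

A standard exhaustion argument makes this global.

\begin{lemma}\label{lem:global}
Let $\mathbb P$ be a nonempty partial order of size at most $\mathfrak c$ in which densely many cones are isomorphic to cones of $\SP$. Then $\mathbb P$ and $\SP$ have isomorphic dense open subsets.
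\end{lemma}

\begin{proof}
By Lemma~\ref{lem:code}(2), we can fix a maximal antichain of size $\mathfrak c$ in each of the two orders. By Theorem~\ref{thm:main}, any $p\in\mathbb P$ and $T\in\SP$ have extensions with isomorphic cones.

List the disjoint union of $\mathbb P$ and $\SP$ in order type $\mathfrak c$. We recursively choose pairs of conditions, one from each order and each below a member of the fixed antichain. If the next condition in the list is compatible with one already chosen on its side, skip it. Otherwise, extend it below a member of the antichain. On the other side, take a member of the antichain below which nothing has been chosen yet. One exists because fewer than $\mathfrak c$ steps have passed. Extend these two conditions so that their cones are isomorphic, and choose the resulting pair.

The chosen conditions form maximal antichains on both sides. The union of the isomorphisms between their cones is the required map.
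\end{proof}

\begin{cor}\label{cor:hom}
The Boolean completion $\mathbb B$ of $\SP$ is homogeneous, that is, $\mathbb B\res u\cong\mathbb B$ for all nonzero $u$. A statement about $V$ and its extension, with parameters in $V$, that is forced by some splitting tree is forced by all of them.
\end{cor}

\begin{proof}
For the first claim, apply Lemma~\ref{lem:global} to the set of trees below $u$. The second follows from Theorem~\ref{thm:main}, as isomorphic cones produce the same extensions.
\end{proof}

Every new real in a Sacks extension is Sacks generic. Here is the counterpart for $\SP$. Its last assertion also follows from the minimality of the extension, proved in \cite{Schilhan2022}.

\begin{thm}\label{thm:generic}
Let $G$ be $\SP$-generic over $V$. A real $y\in2^\omega\cap V[G]$ is $\SP$-generic over $V$ if and only if it is splitting over $V$. In this case $V[y]=V[G]$.
\end{thm}

\begin{proof}
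Generic reals are splitting. Conversely, let $T$ force that $\dot y$ is splitting over $V$. It suffices to find $S\le T$ forcing the conclusion. We may assume that $T\Vdash\dot y=f(\dot x_{\operatorname{gen}})$ with $f\colon[T]\to2^\omega$ continuous. Each closed set $f^{-1}N(d,i)$ is in $\I$, since otherwise Theorem~\ref{thm:spinas} would give an extension of $T$ forcing $\dot y\in N(d,i)$.

Let $\gamma(x)=x\oplus f(x)$. It maps sets in $\I$ to sets in $\I$. Every infinite set has infinite intersection with $E$ or with $O$, so each $\gamma^{-1}N(d,i)$ is included in a set of the form $N(d',i)$ or $f^{-1}N(d',i)$. Thus $\gamma$ is an $\I$-isomorphism from $[T]$ onto $[T']$ for some $T'\in\SP$.

Apply Lemma~\ref{lem:proj} to $T'$ and $O$, and pull the result back along $\gamma$. This gives $S\le T$ such that $f=\pi_O\circ\gamma$ is an $\I$-isomorphism from $[S]$ onto some $[S']$. If $S\in G$, the induced isomorphism of cones carries $G$ to a generic filter containing $S'$. Its generic real is $f(x_{\operatorname{gen}})$, and it generates the same extension.
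\end{proof}

\section{The weak Sacks property}\label{sec:sacks}

We use the following form of the property, as in \cite{Schilhan2021}.

\begin{definition}
A forcing has the \emph{weak Sacks property} if the following holds whenever $g\in\omega^\omega$ tends to infinity and $\dot y$ names an element of $\omega^\omega$. For densely many conditions $q$, there are an infinite $a\subseteq\omega$ and sets $H(n)$ of size at most $g(n)$ such that $q\Vdash\forall n\in a\ (\dot y(n)\in H(n))$.
\end{definition}

\begin{thm}\label{thm:ioe}
Let $G$ be $\SP$-generic over $V$, and let $b\colon\omega\to\omega\setminus1$ be in $V[G]$. There is $y\in\prod_n b(n)$ in $V[G]$ such that, for every infinite $a\in V$ and every $z\in V\cap\prod_{n\in a}b(n)$, we have $y(n)=z(n)$ for infinitely many $n\in a$.
\end{thm}

\begin{proof}
Suppose first that $b\in V$ and $b\ge2$. Below $T_b$, let $y(n)$ be the position within $I_n$ of the unique $1$ of the generic real. Given $a$ and $z$, the generic real takes the value $1$ infinitely often on the ground model set $\{\min I_n+z(n):n\in a\}$. So $T_b$ forces the statement for $b$, as Shelah observed. By Corollary~\ref{cor:hom}, every condition forces it.

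For general $b$, use $\omega^\omega$-bounding to find $b'\in V$ with $b'\ge\max(b,2)$. Take $y'$ for $b'$ and put $y(n)=\min(y'(n),b(n)-1)$.
\end{proof}

\begin{cor}\label{cor:sacks}
The following hold in every $\SP$-extension of $V$.
\begin{enumerate}
\item For each $g\in\omega^\omega\cap V$ there is $y\in\prod_n(g(n)+1)$ with the following property. If $a\in V$ is infinite and $H\in V$ satisfies $|H(n)|\le g(n)$ on $a$, then $y(n)\notin H(n)$ for infinitely many $n\in a$.
\item The set $2^\omega\cap V$ has strong measure zero.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem~\ref{thm:ioe} with $b=g+1$, and choose $z(n)\in b(n)\setminus H(n)$ in $V$.

For (2), given $k\in\omega^\omega$ we need $\sigma_n\in2^{k(n)}$ such that every $x\in2^\omega\cap V$ extends some $\sigma_n$. By increasing $k$, we may assume that $k\in V$. Apply Theorem~\ref{thm:ioe} with $b(n)=2^{k(n)}$, and consider $z(n)=x\res k(n)$.
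\end{proof}

\begin{remark}
The bound in (1) is the best possible. If $b\in V$ and $b(n)\le g(n)$ for infinitely many $n$, then $H(n)=b(n)$ captures all of $\prod_n b(n)$ at those $n$. Nor can a single $y$ serve for all $g$, because $\SP$ is $\omega^\omega$-bounding.
\end{remark}

\section{Hitting forcings}\label{sec:hitting}

\begin{definition}
Let $X$ be a compact zero-dimensional metric space. A sequence of clopen sets is \emph{eventually dense} in a closed set $K$ if each nonempty relatively open subset of $K$ meets almost all its terms. Given a countable set $\mathcal C$ of sequences of clopen sets, let $\mathbb H(\mathcal C)$ consist of the nonempty perfect $K\subseteq X$ in which every member of $\mathcal C$ is eventually dense, ordered by inclusion. A nonempty order of this form is a \emph{hitting forcing}.
\end{definition}

For $X=2^\omega$, the choice $\mathcal C=\emptyset$ gives Sacks forcing. A single sequence listing the sets $C(m,i)=\{x:x(m)=i\}$ gives $\SP$.

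\begin{thm}\label{thm:hitting}
For a hitting forcing $\mathbb H$, the following are equivalent.
\begin{enumerate}
\item $\mathbb H$ and $\SP$ have isomorphic dense open subsets.
\item No cone of $\mathbb H$ has the weak Sacks property.
\item Every condition of $\mathbb H$ forces that there is a splitting real over $V$.
\end{enumerate}
\end{thm}

Fix $\mathbb H=\mathbb H(\mathcal C)$. Let $\mathcal J$ be the $\sigma$-ideal generated by the singletons and the sets $X\setminus\bigcup_{n\in d}C_n$, for $\langle C_n\rangle\in\mathcal C$ and infinite $d$. As in Lemma~\ref{lem:basic}, the conditions are exactly the nonempty closed sets with no nonempty relatively open subset in $\mathcal J$. Call a condition $K$ \emph{two-sided} if $\langle X\setminus C_n:n\in d\rangle$ is eventually dense in $K$ for some $\langle C_n\rangle\in\mathcal C$ and some infinite $d$.

\begin{lemma}\label{lem:twosided}
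If $K$ is two-sided, then $\mathbb H\res L\cong\SP\res S$ for some $L\le K$ and $S\in\SP$.
\end{lemma}

\begin{proof}
We work in the space $K$, and list its nonempty clopen sets as $B_0,B_1,\dots$. Call a sequence \emph{balanced} if both it and the sequence of its complements are eventually dense. By assumption, some member of $\mathcal C$ has a balanced subsequence $\langle E_k\rangle$. We define two more balanced sequences.

First, let $\langle W_k\rangle$ be clopen sets that separate points and whose diameters tend to $0$. Any $B_j$ has two disjoint nonempty clopen subsets, and for large $k$ the set $W_k$ misses one of them. It follows that $\langle E_k\mathbin{\triangle}W_k\rangle$ is balanced.

Second, from the $j$th member of $\mathcal C$ take a tail all of whose terms meet each of $B_0,\dots,B_j$. Merge these tails into one sequence $\langle D_k\rangle$, which is then eventually dense. Choose $r(k)\ge k$ so that $E_{r(k)}$ meets each nonempty set $D_k\cap B_j$ with $j\le k$. Then $\langle D_k\cap E_{r(k)}\rangle$ is balanced.

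Define $\varphi\colon K\to2^\omega$ by letting the coordinates $3k$, $3k+1$ and $3k+2$ be the characteristic functions of $E_k$, $E_k\mathbin{\triangle}W_k$ and $D_k\cap E_{r(k)}$. This map is continuous and injective. As the three sequences are balanced, its image is $[T]$ for some $T\in\SP$. With $a=\{3k:k\in\omega\}$, we have for all $A\subseteq K$ that
$$\varphi''A\in\I_a\quad\Longrightarrow\quad A\in\mathcal J\quad\Longrightarrow\quad\varphi''A\in\I.$$
The first implication holds because $\langle E_k\rangle$ is a subsequence of a member of $\mathcal C$. The second holds because each generator of $\mathcal J$ is a singleton or misses infinitely many $D_k$.

Take $S\le T$ from Lemma~\ref{lem:main} and put $L=\varphi^{-1}[S]$. For $A\subseteq L$, the three statements displayed above are equivalent. So $L$ is a condition, and $\varphi$ induces the required isomorphism.
\end{proof}

In the remaining case, the usual fusion arguments for Sacks forcing go through.

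\begin{lemma}\label{lem:onesided}
If no $L\le K$ is two-sided, then $\mathbb H\res K$ has the weak Sacks property and adds no splitting real.
\end{lemma}

\begin{proof}
Let $L\le K$ and $\langle C_n\rangle\in\mathcal C$. There are finitely many nonempty clopen subsets of $L$ such that almost every $C_n$ includes one of them. Otherwise we could pick $n_0<n_1<\cdots$ so that $C_{n_j}$ includes none of the first $j$ such subsets, and $L$ would be two-sided. Since $L$ is perfect, we can combine and shrink these finite families to obtain:
\begin{itemize}
\item[$(\dagger)$] For $L\le K$ and $j\in\omega$, there is a finite family of at least two pairwise disjoint conditions below $L$, of diameter at most $2^{-j}$, such that almost every term of each of the first $j$ sequences in $\mathcal C$ includes a member of the family.
\end{itemize}

Given $L_0\le K$, we build finite families $\mathcal F_j$ of pairwise disjoint conditions, starting with $\mathcal F_0=\{L_0\}$. At step $j$, choose some $L'\le L$ for each $L\in\mathcal F_j$, apply $(\dagger)$ to $L'$ and $j$, and let $\mathcal F_{j+1}$ be the union of the resulting families. The set $L_\infty=\bigcap_j\bigcup\mathcal F_j$ is perfect and meets every member of every $\mathcal F_j$. Each nonempty relatively open subset of $L_\infty$ includes $L_\infty\cap L$ for some $L\in\mathcal F_j$, with $j$ as large as we like. So $L_\infty$ is a condition by $(\dagger)$. For each $j$, the conditions $L'$ chosen at step $j$ are predense below $L_\infty$.

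For the weak Sacks property, let $g$ and $\dot y$ be given. At step $j$, take $n_j>n_{j-1}$ with $g(n_j)\ge|\mathcal F_j|$, and let each $L'$ decide $\dot y(n_j)$.

Now let $\dot y$ name an element of $2^\omega$, and fix a nonprincipal ultrafilter $\mathcal U$. If some $L\le L_0$ has $\{n:L\Vdash\dot y(n)=0\}\in\mathcal U$, then $L$ forces that $\dot y$ is not splitting. Otherwise, at step $j$ we can find a single $n_j>n_{j-1}$ such that every $L\in\mathcal F_j$ has an extension $L'$ forcing $\dot y(n_j)=1$. Then $L_\infty$ forces that $\dot y$ is constant on $\{n_j:j\in\omega\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Statement (1) clearly implies (3), and it implies (2) by Corollary~\ref{cor:sacks}. If (2) or (3) holds, the two-sided conditions are dense by Lemma~\ref{lem:onesided}. Then (1) follows from Lemmas~\ref{lem:twosided} and~\ref{lem:global}.
\end{proof}

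The forcing $\mathbb{FSP}$ of \cite{LMSR} consists of the trees $T$ such that, for each $t\in T$ and almost all $n$, some node of $T\res t$ of length $n$ has two immediate successors.

\begin{cor}
The forcings $\SP$, $\mathbb{FSP}$ and $\mathcal Q(\mathcal A)$, for any sequence $\mathcal A$ of finite sets with at least two elements each, are all equivalent.
\end{cor}

\begin{proof}
For $\mathcal Q(\mathcal A)\cong\SP\res T_b$, use Corollary~\ref{cor:hom}. A tree has a node of length $n$ with two immediate successors if and only if its set of branches meets $\{x:x(n)=\sigma(x\res n)\}$ for every $\sigma\colon2^n\to2$. Listing these sets in one sequence shows that $\mathbb{FSP}$ is a hitting forcing. Its conditions are splitting trees and are closed under restriction to nodes, so its generic real is splitting. Now apply Theorem~\ref{thm:hitting}.
\end{proof}

\section{Universal trees}\label{sec:universal}

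Every Sacks condition is a copy of $2^{<\omega}$. In view of Theorem~\ref{thm:main}, one might hope that some splitting tree at least has a copy below every condition. This is false.

\begin{thm}\label{thm:nouniversal}
For every $U\in\SP$ there is $b$ such that $[U]$ is not $\I$-isomorphic to $[S]$ for any $S\le T_b$.
\end{thm}

\begin{lemma}\label{lem:essential}
Let $T\in\SP$, and let $D_n\subseteq[T]$ be relatively clopen sets with $[T]\setminus\bigcup_{n\in d}D_n\in\I$ for all infinite $d$. There is a finite family $\mathcal F$ of nonempty clopen subsets of $[T]$ such that almost every $D_n$ includes a nonempty set $B\cap C(m,i)$ with $B\in\mathcal F$.
\end{lemma}

\begin{proof}
Suppose not, and list the clopen subsets of $[T]$ as $B_0=[T],B_1,\dots$. Let $K_0=[T]$. Given $K_j$, choose $n_j>n_{j-1}$ so that $D_{n_j}$ includes no nonempty set $K_j\cap B_e\cap C(m,i)$ with $e\le j$. Put $K_{j+1}=K_j\setminus D_{n_j}$.

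By compactness, $L=\bigcap_jK_j$ is nonempty, and $L\cap B_e$ meets every $C(m,i)$ that $K_e\cap B_e$ meets. If $L\cap B_e\ne\emptyset$, then $K_e\cap B_e$ is a nonempty clopen subset of $[T]$, so it meets almost all $C(m,i)$. Thus $L$ is the set of branches of a splitting tree, and $L\notin\I$. But $L$ misses every $D_{n_j}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nouniversal}]
Fix a grid for $U$ in $\omega$, and write $\ell(m)=p$ for $m\in J_p$. A node of length at most $l_p$ can be extended to take either value at any $n\ge l_{p+1}$. Hence, for each nonempty clopen $B\subseteq[U]$ and all sufficiently large $m,m'$,
\begin{equation}\label{eq:near}
B\cap C(m,i)\cap C(m',i')=\emptyset\quad\Longrightarrow\quad|\ell(m)-\ell(m')|\le1.
\end{equation}
Recursively choose an increasing $b\ge2$ with $b(j)>j\cdot l_{j\beta(j)}$, where $\beta(j)=\sum_{k<j}b(k)$. Suppose that $\varphi\colon[U]\to[S]$ is an $\I$-isomorphism with $S\le T_b$. For $v<b(k)$, let $D(k,v)$ be the set of $x\in[U]$ such that $\varphi(x)$ has its $1$ at position $v$ of $I_k$. For each $k$, these sets partition $[U]$.

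We use Lemma~\ref{lem:essential} in both directions. Applied to $S$ and the images of the sets $[U]\cap C(l_p,1)$, it gives a finite family $\mathcal F$ of clopen subsets of $[U]$ such that, for almost all $p$, we can fix $B_1\in\mathcal F$ and $(k,v)$ with
\begin{equation}\label{eq:first}
\emptyset\ne B_1\cap D(k,v)\subseteq C(l_p,1).
\end{equation}
Applied inside a nonempty clopen $B\subseteq[U]$ to the sets $B\cap D(k,v)$, it gives a finite family $\mathcal F(B)$ of nonempty clopen subsets of $B$ such that, for almost all pairs $(k,v)$, we can fix $B'\in\mathcal F(B)$ and $(m,i)$ with
\begin{equation}\label{eq:second}
\emptyset\ne B'\cap C(m,i)\subseteq D(k,v).
\end{equation}
A nonempty open subset of $[U]$ is included in only finitely many of the sets $C(l_p,1)$ and $D(k,v)$. So $k\to\infty$ as $p\to\infty$ in \eqref{eq:first}, and $m\to\infty$ as $k\to\infty$ in \eqref{eq:second}. The following therefore applies to all $p$ from some $p_0$ on.

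Take $(B_1,k,v)$ as in \eqref{eq:first}. Then \eqref{eq:second}, for $B=B_1$, gives $B_2\in\mathcal F(B_1)$ and $(m,i)$ with
$$B_2\cap C(m,i)\subseteq B_1\cap D(k,v)\subseteq C(l_p,1).$$
By \eqref{eq:near}, $|\ell(m)-p|\le1$. Since $m$ is determined by $(B_1,k,v)$, at most three values of $p$ give the same triple $(B_1,k,v)$.

Next, for each $v'<b(k)$ other than $v$, use \eqref{eq:second} for $B=B_2$ to get $B_3\in\mathcal F(B_2)$ and $(m',i')$ with $\emptyset\ne B_3\cap C(m',i')\subseteq D(k,v')$. This set is disjoint from $C(m,i)$, so \eqref{eq:near} gives $\ell(m')\le p+2$, that is, $m'<l_{p+3}$. Different $v'$ give different triples $(B_3,m',i')$. Hence $b(k)\le M\cdot l_{p+3}$ for a constant $M$ independent of $p$, and we may take $M\ge3|\mathcal F|$.

For any $j$, at most $M\beta(j)$ values $p\ge p_0$ have $k<j$. So some $p$ with $p_0\le p\le p_0+M\beta(j)$ has $k\ge j$, and
$$b(j)\le b(k)\le M\cdot l_{p_0+M\beta(j)+3}.$$
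For large $j$ this contradicts the choice of $b$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{HeinSpinas}
Paul Hein and Otmar Spinas.
\newblock Antichains of perfect and splitting trees.
\newblock {\em Archive for Mathematical Logic}, 59, 2020.

\bibitem{LMSR}
Giorgio Laguzzi, Heike Mildenberger, and Brendan Stuber-Rousselle.
\newblock On splitting trees.
\newblock {\em Mathematical Logic Quarterly}, 69(1), 2023. Cited from arXiv:2004.10840.

\bibitem{Schilhan2021}
Jonathan Schilhan.
\newblock Some combinatorial properties of splitting trees.
\newblock arXiv:2106.07511, 2021.

\bibitem{Schilhan2022}
Jonathan Schilhan.
\newblock Tree forcing and definable maximal independent sets in hypergraphs.
\newblock {\em Journal of Symbolic Logic}, 87(4), 2022.

\bibitem{Shelah1992}
Saharon Shelah.
\newblock Vive la diff\'erence I: Nonisomorphism of ultrapowers of countable models.
\newblock In {\em Set Theory of the Continuum}, pages 357--405. Springer, 1992. Numbering as in arXiv:math/9201245.

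\bibitem{Spinas2004}
Otmar Spinas.
\newblock Analytic countably splitting families.
\newblock {\em Journal of Symbolic Logic}, 69(1):101--117, 2004.

\bibitem{Spinas2007}
Otmar Spinas.
\newblock Splitting squares.
\newblock {\em Israel Journal of Mathematics}, 162(1):57--73, 2007.

\bibitem{Zapletal2008}
Jind\v{r}ich Zapletal.
\newblock {\em Forcing Idealized}.
\newblock Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
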